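\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}

\begin{document}
\title{A short proof of properties $\tau$ and \emph{T}\\ for universal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kassabov and Nikolov that
$\SL_d(\Z[x_1,\dots,x_k])$ has property $\tau$ for $d\geq 3$, including their
bound for the $\tau$-constant. The same proof gives property \emph{T}, with
Kazhdan constant at least $1/(400\sqrt{d(k+1)})$. It consists of squaring a sum
of projections and of comparing three disjoint sets of characters. Bounded
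generation, $K_2$ and ultraproducts are not needed, and relative property
\emph{T} is proved rather than quoted.
\end{abstract}

{
\renewcommand{\thetheorem}{\arabic{theorem}}
\section*{Introduction}

The \emph{universal lattices} are the groups
$G_{d,k}=\SL_d(\Z[x_1,\dots,x_k])$ with $d\geq 3$. A spectral gap for $G_{d,k}$
passes to all of its quotients at once. The first such gap for $k\geq1$ was found
by Kassabov and Nikolov~\cite{KN}. The purpose of this paper is to give an
elementary proof of their result.

\begin{definition}
Let $S$ be a finite generating set of a group $G$. The \emph{Kazhdan constant}
$\KC(G;S)$ is the infimum of $\max_{s\in S}\|\rho(s)v-v\|$ over all unitary
representations $\rho$ without nonzero invariant vectors and all unit vectors
$v$. The \emph{$\tau$-constant} $\tau(G;S)$ is the same infimum, taken only over
the nontrivial irreducible $\rho$ with finite image. The group has property
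\emph{T}, resp.\ $\tau$, if the corresponding constant is positive.
\end{definition}

In particular $\tau(G;S)\geq\KC(G;S)$.

Let $R$ be an associative ring generated by $1$ and $x_1,\dots,x_k$. For
$i\neq j$ let $e_{ij}(r)$ be the elementary $d\times d$ matrix with $r\in R$ in
position $(i,j)$. The subgroups $E_{ij}=\{e_{ij}(r)\mid r\in R\}$ generate a
group denoted $\EL_d(R)$. We use its standard generating set
$$
S_{d,k}=\{e_{ij}(\pm1)\mid i\neq j\}\ \cup\
\{e_{ij}(\pm x_n)\mid |i-j|=1,\ 1\leq n\leq k\}.
$$
Suslin~\cite{Su} proved that $G_{d,k}=\EL_d(\Z[x_1,\dots,x_k])$ for $d\geq3$.
As in~\cite{KN}, we use this to identify the two groups. The only other result
that we quote is the spectral theorem.

\begin{theorem}[\cite{KN}]
\label{main}
For all $d\geq3$ and $k\geq0$ the group $G_{d,k}$ has property $\tau$, and
$$
\tau(G_{d,k};S_{d,k})>\frac{1}{(2d^2+18k+30)\,22^{k+1}}.
$$
\end{theorem}

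Our argument has no use for the finiteness of the image or the commutativity of
the ring. So we prove a stronger statement, which up to the value of the constant
is the theorem of Ershov and Jaikin-Zapirain~\cite{EJ}.

\begin{theorem}
\label{T}
For $d\geq3$ and every ring $R$ as above,
$$
\KC(\EL_d(R);S_{d,k})\geq\frac{1}{400\sqrt{d(k+1)}}.
$$
\end{theorem}

The earlier proofs for all $d\geq 3$ have two parts. The first is a relative
property \emph{T} for the subgroups $E_{ij}$. For $R=\Z$ it was made quantitative
by Burger~\cite{Bu}, and it was extended to finitely generated rings by
Shalom~\cite{Sh1} and Kassabov~\cite{Ka}. The second part passes from these
subgroups to the whole group. In~\cite{KN} this rests on bounded generation of
the finite quotients and a theorem on $K_2$ of finite rings. Shalom~\cite{Sh2}
and Vaserstein~\cite{Va} obtained property \emph{T} by a bounded reduction of
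matrices. The proof in~\cite{EJ} uses a spectral criterion for graphs of groups
and the representation theory of groups of nilpotency class two.

The simplest proof known to us is Mimura's~\cite{Mi}. It quotes the first part
from~\cite{Ka}, passes to affine actions by the Delorme--Guichardet theorem, and
takes metric ultraproducts twice. It gives no constant, so it does not recover
the inequality in Theorem~\ref{main}. A recent proof by Sauer and
Schesler~\cite{SS} also uses ultralimits, and applies to sufficiently large $d$.

We replace the second part by one inequality. Given a unitary representation of
$\EL_d(R)$, let $Q_{ij}$ be the orthogonal projection onto the \emph{orthogonal
complement} of the $E_{ij}$-fixed vectors.

\begin{theorem}
\label{gap}
For $d\geq3$ the operator $\Delta=\sum_{i\neq j}Q_{ij}$ satisfies
$$
\Delta^2\geq\frac{d-2}{36}\,\Delta.
$$
\end{theorem}

The existence of a gap for $\Delta$ follows from~\cite{EJ}, and the idea of
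comparing fixed subspaces inside nilpotent subgroups comes from there and
from~\cite{DJ}. Proving property \emph{T} by squaring a Laplacian is the method
of Ozawa~\cite{Oz1}. We expand the square as Kaluba, Kielak and Nowak
do~\cite{KKN}, and group its terms in fours exactly as in~\cite[Section~3]{Oz2}.
Those papers use the Laplacian of a finite generating set, and the resulting
terms are handled by computer or by estimates for almost Mathieu operators. Our
observation is that for the projections $Q_{ij}$ each group of four terms is
positive, and can be estimated in a few lines.

We also shorten the first part. We keep the method of spectral measures
from~\cite{Bu,Sh1}, and Kassabov's device of moving a set piece by piece, with a
generator chosen for each piece~\cite[Section~2]{Ka}. The proofs
in~\cite{Sh1,Ka} treat $\Z$ by a partition of the torus and then treat the
variables by a separate argument. Here one norm on the dual of $R$ handles both,
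with the integer $4$ acting as an extra variable.

\bigskip

The paper is arranged as follows. Section~\ref{outline} derives
Theorems~\ref{main} and~\ref{T} from Theorem~\ref{gap} and from
Lemma~\ref{root}, which is the form of relative property \emph{T} that we need.
The lemma is proved in Section~\ref{relative} and Theorem~\ref{gap} in
Section~\ref{square}; these two sections are independent.
Section~\ref{scope} contains some closing remarks.

\bigskip

\textbf{Notation:} From now on $d\geq3$, $G=\EL_d(R)$ and $S=S_{d,k}$. We fix a
unitary representation of $G$ on a complex Hilbert space $\Hi$ and write $g$ also
for the operator by which $g\in G$ acts. With $[g,h]=ghg^{-1}h^{-1}$ we have
\begin{equation}
\label{rel}
\begin{array}{ll}
e_{ij}(r)e_{ij}(s)=e_{ij}(r+s), & \\[2pt]
{}[e_{ij}(r),e_{jl}(s)]=e_{il}(rs) & \mbox{if } i\neq l,\\[2pt]
{}[e_{ij}(r),e_{pq}(s)]=1 & \mbox{if } j\neq p \mbox{ and } i\neq q.
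\end{array}
\end{equation}
}

\section{Proof of Theorems~\ref{main} and~\ref{T}}
\label{outline}

The following lemma says that an almost invariant vector is close to the fixed
space of each $E_{ij}$. With a better constant it is due to Kassabov~\cite{Ka};
we prove it in the next section.

\begin{lemma}
\label{root}
If $v\in\Hi$ and $\|sv-v\|\leq\epsilon$ for all $s\in S$, then
$\|Q_{ij}v\|\leq46\sqrt{k+1}\,\epsilon$ for all $i\neq j$.
\end{lemma}

Suppose that $\Hi$ has no nonzero invariant vectors. The subgroups $E_{ij}$
generate $G$, so the positive operator $\Delta$ has kernel
$\bigcap\ker Q_{ij}=0$. By Theorem~\ref{gap} its spectrum does not meet the open
interval $(0,(d-2)/36)$. Hence $\Delta\geq(d-2)/36$. For a unit vector $v$ with
$\epsilon=\max_{s\in S}\|sv-v\|$, Lemma~\ref{root} now gives
$$
\frac{d-2}{36}\leq\langle\Delta v,v\rangle=\sum_{i\neq j}\|Q_{ij}v\|^2
\leq 46^2\,d(d-1)(k+1)\,\epsilon^2 .
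$$
Since $d-1\leq2(d-2)$ and $72\cdot46^2<400^2$, this proves Theorem~\ref{T}.

Theorem~\ref{main} follows from Suslin's theorem and the inequality
$\tau\geq\KC$. Indeed $\sqrt{k+1}\leq22^k$ and
$400\sqrt d<330d\leq22(2d^2+30)$ for $d\geq3$, so
$$
400\sqrt{d(k+1)}<(2d^2+18k+30)\,22^{k+1}.
$$
It remains to prove Lemma~\ref{root} and Theorem~\ref{gap}.

\section{A norm on the dual of $R$: Lemma~\ref{root}}
\label{relative}

Let $\T=\R/\Z$, and let $\|\theta\|_{\T}$ be the distance from $\theta\in\T$ to
$0$. Let $R^\vee=\mathrm{Hom}(R,\T)$ be the compact dual of the additive group of
$R$. For $t\in R$ and $\alpha\in R^\vee$ put $(t\alpha)(r)=\alpha(tr)$. Define
$$
|\alpha|=\max_w\ 4^{-\ell(w)}\,\|\alpha(w)\|_{\T},
$$
where $w$ runs over the words in $x_1,\dots,x_k$, including the empty word $1$,
and $\ell(w)$ is the length of $w$. The maximum exists and is continuous in
$\alpha$, because there are finitely many words of each length and
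$\|\cdot\|_{\T}\leq1/2$. Clearly $|-\alpha|=|\alpha|$ and
$|\alpha+\beta|\leq|\alpha|+|\beta|$. The words span $R$ additively, so
$|\alpha|>0$ for $\alpha\neq0$.

Put $t_0=4$ and $t_n=x_n$ for $1\leq n\leq k$.

\begin{lemma}
\label{expand}
If $\|\alpha(1)\|_{\T}\leq1/8$, then $|t_n\alpha|\geq4|\alpha|$ for some
$n\in\{0,\dots,k\}$.
\end{lemma}
\textbf{Proof:}
Let $w$ attain the maximum. If $w$ is empty, then
$|4\alpha|\geq\|4\alpha(1)\|_{\T}=4\|\alpha(1)\|_{\T}=4|\alpha|$. Otherwise
$w=x_nw'$, and
$|x_n\alpha|\geq4^{-\ell(w')}\|\alpha(x_nw')\|_{\T}=4|\alpha|$.
$\square$

\medskip

\noindent\textbf{Proof of Lemma~\ref{root}:}
Every $e_{ij}(\pm t_n)$ is a product of at most four elements of $S$. This is
clear if $n=0$ or $|i-j|=1$. Otherwise
$e_{ij}(\pm x_n)=[e_{ip}(\pm x_n),e_{pj}(1)]$, where $p=i\pm1$ lies between $i$
and $j$. Thus every $e_{ij}(\pm1)$ moves $v$ by at most $\epsilon$, and every
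$e_{ij}(\pm t_n)$ moves it by at most $4\epsilon$. We use only these two facts,
which are symmetric in the indices, so it is enough to estimate $\|Q_{13}v\|$.

The characters of the abelian group $N=E_{13}E_{23}$ are the pairs
$(\alpha,\beta)\in R^\vee\times R^\vee$, where $(\alpha,\beta)$ sends
$e_{13}(r)e_{23}(s)$ to $\alpha(r)+\beta(s)$. An element $g$ normalizing $N$ acts
on characters by $(g\chi)(z)=\chi(g^{-1}zg)$. For $g_n=e_{12}(-t_n)$ and
$h=e_{21}(1)e_{12}(-1)$ this gives
$$
g_n(\alpha,\beta)=(\alpha,\beta+t_n\alpha),\qquad
h(\alpha,\beta)=(-\beta,\alpha+\beta).
$$
By the spectral theorem for abelian groups~\cite[Appendix~D]{BHV} there is a
unique projection valued measure $\Pi$ on $R^\vee\times R^\vee$ such that each
$z\in N$ acts as $\int e^{2\pi\mathrm{i}\chi(z)}\,d\Pi(\chi)$. (If $N$ has finite
image, $\Pi(X)$ is just the projection onto the sum of the eigenspaces with
character in $X$.) For a Borel set $X$ put $m(X)=\|\Pi(X)v\|$. Then $m^2$ is a
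finite measure, so $m$ is monotone and subadditive. By uniqueness
$\Pi(gX)=g\Pi(X)g^{-1}$ for $g$ normalizing $N$, and therefore
\begin{equation}
\label{move}
|m(gX)-m(X)|\leq\|g^{-1}v-v\|=\|gv-v\|.
\end{equation}

Let $\Omega$ be the set of nonzero characters. Since $\Pi(\{0\})$ projects onto
the $N$-fixed vectors, $\|Q_{13}v\|\leq m(\Omega)$. Consider the subset
$$
U=\{(\alpha,\beta)\ :\ |\alpha|<|\beta|\ \mbox{ and }\ |\alpha|<|\alpha+\beta|\}
$$
of $\Omega$. We show that, up to small errors, $U$ carries at most a third and at
least a half of the measure of $\Omega$.

\medskip

\emph{At most a third.}
The element $h$ permutes the three numbers $|\alpha|$, $|\beta|$,
$|\alpha+\beta|$ cyclically, and $U$ is the set where the first is strictly
smaller than the other two. So $U$, $hU$ and $h^{-1}U$ are disjoint subsets of
$\Omega$, and on one of them $m$ is at most $m(\Omega)/\sqrt3$. By~(\ref{move}),
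\begin{equation}
\label{third}
m(U)\leq m(\Omega)/\sqrt3+2\epsilon.
\end{equation}

\emph{At least a half.}
Let $Z$ be the set of pairs with $\|\alpha(1)\|_{\T}>1/8$. On $Z$ we have
$|e^{2\pi\mathrm{i}\alpha(1)}-1|>2\sin(\pi/8)>3/4$, so
$\frac34\,m(Z)\leq\|e_{13}(1)v-v\|\leq\epsilon$.

By Lemma~\ref{expand} the set $X=\Omega\setminus(U\cup Z)$ splits into Borel sets
$X_0,\dots,X_k$, according to the least $n$ with $|t_n\alpha|\geq4|\alpha|$. Let
$(\alpha,\beta)\in X_n$. As this point is not in $U$, one of $|\beta|$ and
$|\alpha+\beta|$ is at most $|\alpha|$, so both are at most $2|\alpha|$. In
particular $\alpha\neq0$. Hence both $|\beta+t_n\alpha|$ and
$|\alpha+\beta+t_n\alpha|$ are at least $4|\alpha|-2|\alpha|>|\alpha|$. This
shows that $g_nX_n\subseteq U$. The sets $g_nX_n$ are pairwise disjoint, because
$n$ is determined by $\alpha$ and $g_n$ does not change $\alpha$.
By~(\ref{move}) and the triangle inequality in $\R^{k+1}$,
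$$
m(X)=\Big(\sum_n m(X_n)^2\Big)^{1/2}
\leq\Big(\sum_n\big(m(g_nX_n)+4\epsilon\big)^2\Big)^{1/2}
\leq m(U)+4\sqrt{k+1}\,\epsilon.
$$
Thus $m(\Omega\setminus U)\leq m(U)+(4\sqrt{k+1}+\frac43)\epsilon$. Since
$m(\Omega)^2=m(U)^2+m(\Omega\setminus U)^2$, we get
\begin{equation}
\label{half}
m(\Omega)\leq\sqrt2\,m(U)+\big(4\sqrt{k+1}+\tfrac43\big)\epsilon.
\end{equation}

Substituting~(\ref{third}) into~(\ref{half}) yields
$$
m(\Omega)\leq\sqrt{2/3}\;m(\Omega)+\big(2\sqrt2+4\sqrt{k+1}+\tfrac43\big)\epsilon
\leq0.82\,m(\Omega)+8.2\sqrt{k+1}\,\epsilon.
$$
Therefore $\|Q_{13}v\|\leq m(\Omega)\leq46\sqrt{k+1}\,\epsilon$.
$\square$

\section{The square of $\Delta$: Theorem~\ref{gap}}
\label{square}

If two subgroups commute elementwise, then each preserves the fixed space of the
other, so the projections onto their fixed spaces commute. Recall also that a
product of two commuting projections is a projection, and hence positive.

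\begin{lemma}
\label{heis}
For distinct $i,j,l$ the projections $A=Q_{ij}$, $B=Q_{jl}$, $C=Q_{il}$ satisfy
$$
AB+BA+CA+CB\ \geq\ \tfrac1{36}\,C.
$$
\end{lemma}
\textbf{Proof:}
Put $y=e_{jl}(1)$ and $A'=yAy^{-1}$. By~(\ref{rel}) the subgroups $E_{ij}$ and
$yE_{ij}y^{-1}$ generate the abelian group $E_{ij}E_{il}$. So $A$ and $A'$
commute, and $(1-A)(1-A')$ is a projection whose range is fixed by $E_{il}$. It
follows that $C\leq1-(1-A)(1-A')\leq A+A'$. For $u\in\Hi$ we have
$(y^{-1}-1)u=(y^{-1}-1)Bu$, whence $\|A'u\|=\|Ay^{-1}u\|\leq\|Au\|+2\|Bu\|$.
Therefore
\begin{equation}
\label{six}
\|Cu\|^2\leq\|Au\|^2+\big(\|Au\|+2\|Bu\|\big)^2\leq6\,\langle(A+B)u,u\rangle.
\end{equation}

Since $E_{il}$ commutes with $E_{ij}$ and $E_{jl}$, these two subgroups and the
operators $A$, $B$ preserve the kernel and the range of $C$. We check the
inequality on each of the two subspaces.

On the kernel of $C$ the group $E_{il}$ acts trivially, so the actions of
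$E_{ij}$ and $E_{jl}$ commute. Hence $A$ and $B$ commute there, and the left hand
side is $2AB\geq0$.

On the range of $C$ the left hand side is $AB+BA+A+B=(A+B)^2$. There
$A+B\geq1/6$ by~(\ref{six}), so $(A+B)^2\geq1/36$.
$\square$

\medskip

\noindent\textbf{Proof of Theorem~\ref{gap}:}
Sort the terms $Q_{ij}Q_{pq}$ of $\Delta^2$ by the size of
$\{i,j\}\cap\{p,q\}$.

The terms with two common indices add up to
$\sum_{i<j}(Q_{ij}+Q_{ji})^2\geq0$. Each term with no common index is a product
of commuting projections, so it is positive. A term with one common index has
exactly one of the forms
$$
Q_{ij}Q_{jl},\qquad Q_{jl}Q_{ij},\qquad Q_{il}Q_{ij},\qquad Q_{il}Q_{jl},
$$
for exactly one ordered triple $(i,j,l)$ of distinct indices. Summing
Lemma~\ref{heis} over these triples gives
$$
\Delta^2\ \geq\ \frac1{36}\sum_{(i,j,l)}Q_{il}\ =\ \frac{d-2}{36}\,\Delta.
\qquad\square
$$

\section{On the scope of the argument}
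\label{scope}

The proof of Theorem~\ref{T} uses nothing about the matrices $e_{ij}(r)$ beyond
the relations~(\ref{rel}). It therefore applies, with the same constant, to the
Steinberg group defined by these relations. For Theorem~\ref{main} alone one may
take $\Hi$ finite dimensional, and then both uses of the spectral theorem reduce
to diagonalizing matrices.

For fixed $k$ the order $d^{-1/2}$ of our bound is best possible for the
universal lattices, see~\cite{Ka}. When $d$ and $k$ are both large, the estimates
in~\cite{Ka,EJ} have a better order of magnitude than ours. The results
of~\cite{KN} on $K_2$ of finite rings and on the profinite completion of
$G_{d,k}$ are bypassed here, and our argument does not reprove them.

\end{document}
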